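\documentclass[]{spie}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{result}{Result}

\title{Minimum signal strength for certifying specular reflection against diffuse cloud backscatter with quantum parametric mode sorting LIDAR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specular returns from ice plates confuse the cloud phase retrieval of space LIDARs, and quantum parametric mode sorting (QPMS) LIDAR has been proposed to isolate them. The existing estimate of the required signal strength treats one pulse shape and one receiver, and neglects diffuse backscatter of the signal. Here we include that backscatter, with unknown and varying strength, and find the minimum over all laser waveforms, adaptive pulse sequences and quantum receivers. Certifying a reflector of round-trip transmissivity $\eta$ with false-alarm probability $\epsilon$ takes on average $[\ln(1/\epsilon)+O(1)]/(\eta C)$ transmitted photons, with an explicit rate $C$. A flat-spectrum pulse, one sorted mode and a photon counter attain this limit. For a steady reflector and no prior bound on the diffuse strength, $C\approx0.106$ in a clear scene, and $C\sim p^3/32$ when the specular fraction $p$ is small. Minimising the pulse energy makes the total cost diverge. We also solve the earlier detection problem to within about $0.1\%$ and remove its multiple-scattering penalty.
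\end{abstract}

\section{INTRODUCTION}
\label{sect:intro}
Horizontally-orientated ice crystals (HOICs) act as small mirrors for a LIDAR that points near nadir. Their return is bright and weakly depolarised, so an ice cloud can be mistaken for a water cloud. Operational algorithms correct for this statistically \cite{Hu09,Avery20}. A direct measurement of the specular return would give them an independent input.

Murchie et al.\ \cite{Murchie25} proposed an auxiliary quantum parametric mode sorting (QPMS) LIDAR \cite{Shahverdi17} for this purpose. They transmit a third-order Hermite--Gaussian (HG) temporal mode (TM), and compute the signal strength at which the strictly standardised mean difference (SSMD) between a mirror's return and the background equals 2. This strength grows with the multiple scattering of the conventional LIDAR, and for small mirrors it exceeds the conventional pulse. Their analysis does not say whether another design could do better. It also relies on a weak signal to suppress diffuse backscatter. However, both returns are linear in the signal strength, so weakening the signal leaves their ratio unchanged.

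The two returns do differ in their photon statistics, as has long been known \cite{Goodman65}. Laser light and thermal light of equal, known brightness have been discriminated near the quantum limit with a phase reference \cite{Habif19}, and by photon counting \cite{Cheng22}. Limits on detecting a target in a known thermal background are available for general probes \cite{Nair20}, fading targets \cite{Zhuang17}, unknown return phase \cite{Cohen21} and sequential receivers \cite{Reichert23}. In a cloud, the competing light grows with the probe, depends on its waveform and has unknown brightness.

For this setting we prove upper and lower bounds on the transmitted photon number whose gap does not depend on the false-alarm probability. The lower bound covers every laser waveform, adaptive rule and quantum receiver, and it extends to entangled probes with an explicit small correction. The upper bound is attained by QPMS. We are not aware of an earlier matching pair of bounds for this task.

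Several ingredients are established. Flat spectra maximise the signal-to-clutter ratio in classical radar \cite{Kay07}, and photon counting is optimal for a phase-random mode \cite{Cohen21}. We compare measurements by simulation, following Blackwell \cite{Blackwell53}. Our rate is a divergence per unit cost \cite{Chernoff59,Verdu90}. The inequality that protects our test against unknown brightness is an instance of the simple e-variables of Gr\"unwald et al.\ \cite{Grunwald24}, and we verify it directly.

Section~\ref{sect:prelim} fixes the notation. Sections~\ref{sect:prop} and \ref{sect:noise} model the reflection and the noise. Section~\ref{sect:LIDAR} states the results and compares them with Ref.~\cite{Murchie25}, and Sect.~\ref{sect:discussion} discusses their scope. The proofs are in the appendices.

\section{Temporal modes and photon statistics preliminary}
\label{sect:prelim}
We use one polarisation and one spatial mode. The available band and the observation window of a pulse contain $K$ frequency modes, indexed by $\nu$. A TM is a unit vector $f\in\mathbb{C}^K$, and a laser pulse of mean photon number $N$ is the coherent state $\vert\sqrt{N}f\rangle$. We call $f$ \emph{flat} if $\vert f_\nu\vert^2=1/K$ for all $\nu$. Its spectral phase is free, so it may be chirped to limit the peak power.

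An ideal QPMS receiver up-converts one chosen TM and counts its photons. A conversion efficiency $\kappa$ multiplies every transmissivity and the background by $\kappa$. Thermal light of mean $\theta$ gives the count $k$ with probability
\begin{equation}
Q_\theta(k)=\frac{\theta^k}{(1+\theta)^{k+1}}.
\end{equation}
We write $D(P\Vert Q)=\sum_kP(k)\ln[P(k)/Q(k)]$ for the relative entropy, $H(P)$ for the entropy and $H_2$ for the binary entropy. The thermal entropy is $g(\theta)=(1+\theta)\ln(1+\theta)-\theta\ln\theta$.

\section{Propagation and reflection}
\label{sect:prop}
\subsection{Spatial}
\label{sect:spatial}
As in Ref.~\cite{Murchie25}, a Gaussian beam of half-angle divergence $\theta_\mathrm{div}$ meets an on-axis mirror of radius $R$ and reflectivity $r_\mathrm{spec}$ at range $L$. Let $\psi_1$ be the reflected field at the receiver and $A$ the aperture function, of radius $a$. We match the receiver mode to $A\psi_1$. For a small mirror, Fraunhofer diffraction gives the transmissivity
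\begin{equation}
\eta=T_\mathrm{atm}^2\int A\vert\psi_1\vert^2\simeq T_\mathrm{atm}^2\,\frac{2\pi^2r_\mathrm{spec}\,a^2R^4}{\theta_\mathrm{div}^2\lambda^2L^4}.
\end{equation}
Reference~\cite{Murchie25} instead projects onto the normalised, freely propagated beam $\psi_0$, whose radius is at least $2L\theta_\mathrm{div}$. By the Cauchy--Schwarz inequality its transmissivity obeys
\begin{equation}
\eta_0=T_\mathrm{atm}^2\Big\vert\int\psi_0^*A\psi_1\Big\vert^2\leq\eta\int A\vert\psi_0\vert^2\leq\frac{a^2}{2\theta_\mathrm{div}^2L^2}\,\eta.\label{eq:spatial}
\end{equation}
For illustration we take its values $\lambda=1064$~nm, $\theta_\mathrm{div}=50~\mu$rad, $r_\mathrm{spec}=0.05$ and $T_\mathrm{atm}=0.856$, together with $a=0.5$~m and $L=700$~km. Then $\eta\approx2.66\times10^{-16}(R/\mathrm{mm})^4$ and $\eta_0\leq\eta/9800$.

\subsection{Temporal}
We take dispersion to be compensated and use the cyclic range-cell model. A delay of one cell is the unitary $S=\mathrm{diag}(e^{-2\pi i\nu/K})$. The scene acts on the pulse amplitude as
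\begin{equation}
\mathsf{T}=\sum_{j=0}^{K-1}h_jS^j,
\end{equation}
where $h_j$ is the random reflection amplitude of cell $j$. Cell $0$ is the range gate under test. The other amplitudes are independent of $h_0$ but may have any distribution. A uniform continuous diffuse cloud has exactly this form, with independent Gaussian $h_j$. Multiply scattered light belongs to the cell given by its total delay.

\subsection{Reflector characteristics}
When a reflector is present, the gate amplitude is
\begin{equation}
h_0=\sqrt{\eta w}\,e^{i\phi}+\sqrt{d}\,\xi.
\end{equation}
Here $\phi$ is a uniform phase, $\xi$ is a standard circular complex Gaussian variable and $d$ is the diffuse transmissivity of the gate. The factor $w\geq0$ describes flutter or scintillation. The variables $w$, $\phi$ and $\xi$ are independent and are drawn afresh for each pulse. We assume that $w$ is bounded, has mean one, and fluctuates less than speckle, in the sense that
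\begin{equation}
\mathbb{E}\,e^{-sw}\leq\frac{1}{1+s}\qquad\text{for all }s>-1.\label{eq:sub}
\end{equation}
The \emph{steady} reflector of Ref.~\cite{Murchie25} has $w=1$ and satisfies this condition. So does any mean-one $w$ within $1\pm\ln2$. Indeed, $\mathbb{E}(w-y)_+\leq\max\{1-y,\,(1+\ln2-y)/2,\,0\}\leq e^{-y}$, so such a $w$ lies below the exponential distribution in convex order.

\section{Background noise}
\label{sect:noise}
\subsection{Diffuse backscatter of the signal}
A \emph{diffuse gate} has $h_0=\sqrt{d_i}\,\xi$ on pulse $i$. The strength $d_i\in[0,d_\mathrm{max}]$ is unknown and may change between pulses in any way, even depending on the earlier record. The ceiling $d_\mathrm{max}\in(d,\infty]$ expresses prior knowledge of the cloud, and $d_\mathrm{max}=\infty$ means that there is none. A false alarm is a declaration of specular reflection for a diffuse gate.

Without a ceiling, one pulse cannot isolate specular reflection. On a single pulse, a diffuse gate of strength $d_1$ is a mixture of steady reflectors whose $\eta$ is exponentially distributed with mean $d_1$. Suppose that a test accepts every lone steady reflector with $\eta\geq\eta_1$ with probability at least $1-\beta$. It then accepts this diffuse gate with probability at least $(1-\beta)e^{-\eta_1/d_1}$, whatever the probe and receiver. We therefore consider bursts of pulses.

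\subsection{Solar background noise}
Sunlight adds $n_\mathrm{B}$ thermal photons to every TM, independently of the scene. Reference~\cite{Murchie25} uses $n_\mathrm{B}=1.125\times10^{-4}$. Given $\mathsf{T}$, a laser pulse returns as a thermal state displaced by $\sqrt{N}\,\mathsf{T}f$.

\subsection{Conventional LIDAR}
\label{sect:conv}
In Ref.~\cite{Murchie25} the conventional LIDAR contributes a specular return in the HG mode $f_0$, and the same multiple-scattering amplitude $\delta\alpha_c$ in every HG mode. The TM $(f_1-f_3)/\sqrt2$ is orthogonal to both. That model has no diffuse backscatter of the signal, so this TM removes the interference at no cost.

Detuning works for an arbitrary scattering pattern. The conventional pulse has $\vert\alpha_c\vert^2=5.87\times10^{15}$ photons and a power spectrum proportional to $e^{-(\omega-\omega_0)^2/\sigma^2}$. A passive scene that is static during the pulse cannot increase the power at any frequency. A QPMS band starting at $\omega_0+\Delta$ therefore receives $n_c\leq\frac12\vert\alpha_c\vert^2e^{-\Delta^2/\sigma^2}$ photons. A displacement of this size changes any probability by at most $\sqrt{n_c}$. For $\Delta=8\sigma$, a few hundredths of a nanometre, this is below $10^{-6}$ per conventional pulse. A real laser would need filtering to have such spectral tails. We omit this noise source from now on.

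\section{LIDAR system}
\label{sect:LIDAR}
\subsection{Optimal transmitter and receiver}
A \emph{laser strategy} transmits coherent pulses. It may choose each waveform and energy, and when to stop, at random and from earlier outcomes. Its receiver may store all returns and measure them jointly. A \emph{quantum strategy} may also transmit arbitrary states, entangled with its memory. Given $\mathsf{T}$, these pass through the passive loss channel defined by $\mathsf{T}$, and the solar noise is then added.

\begin{result}\label{res:reduction}
(a) Fix the distribution of the cells outside the gate. Every laser strategy can be reproduced exactly by sending flat pulses of the same energies, counting photons in the matched TM, and processing the counts. The processing does not depend on the contents of the gate.

(b) Let $\eta_\mathrm{tot}=\sum_j\mathbb{E}\vert h_j\vert^2$. Suppose that a quantum strategy uses at most $M$ pulses and, whatever returns it receives, at most $\bar N$ photons on average. Then a laser strategy with at most $\bar N+MK$ photons on average reproduces the probability of each of its decisions to within $\zeta=MK\eta_\mathrm{tot}$.
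\end{result}

The proof is in Appendix~\ref{app:reduction}. For example, $M=100$, $K=10^4$ and $\eta_\mathrm{tot}=10^{-12}$ give $\zeta=10^{-6}$, and the extra $MK$ photons are negligible beside $1/\eta$.

\subsection{Detection statistics}
For a flat pulse of $N$ photons, define
\begin{equation}
x=\eta N,\qquad b=n_\mathrm{B}+dN,\qquad m=x+b,\qquad\mu=n_\mathrm{B}+\min(\eta+d,\,d_\mathrm{max})N.
\end{equation}
The first three are the specular, thermal and total mean counts with the reflector present. The last is the closest mean that a diffuse gate can produce, and $b<\mu\leq m$. We regard all of them as functions of $x$. With the reflector present, the count distribution $P_x$ has the generating function \cite{Lachs65}
\begin{equation}
G(u)=\sum_kP_x(k)(1-u)^k=\frac{1}{1+bu}\,\mathbb{E}\exp\left(-\frac{wxu}{1+bu}\right),\qquad -1/b<u\leq1.\label{eq:pgf}
\end{equation}
We define the evidence per pulse and the best evidence per specular photon as
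\begin{equation}
\mathcal{D}(x)=D(P_x\Vert Q_\mu)=\ln(1+\mu)+m\ln(1+1/\mu)-H(P_x),\qquad C=\sup_{x>0}\frac{\mathcal{D}(x)}{x}.\label{eq:rate}
\end{equation}
When $\mu=m$, $\mathcal{D}$ is the relative entropy of non-Gaussianity of the sorted mode \cite{Genoni08,Allevi13}.

Our test sends identical flat pulses and multiplies the likelihood ratios
\begin{equation}
\Lambda(k)=P_x(k)/Q_\mu(k)
\end{equation}
of the successive counts. It declares specular reflection as soon as the product reaches $1/\epsilon$.

Consider all laser strategies that have false-alarm probability at most $\epsilon$ for every diffuse gate, and that declare the reflector with probability at least $1-\beta$. Let $N^\star(\epsilon,\beta)$ be the infimum of their mean total transmitted photon number when the reflector is present.

\begin{result}\label{res:main}
Assume that $n_\mathrm{B}>0$ or $d_\mathrm{max}\geq\eta+d$. Then $C$ is positive and is attained at a finite $x^\star>0$, where $\Lambda_\mathrm{max}=\max_k\Lambda(k)$ is finite. For all $0<\epsilon<1$ and $0\leq\beta<1-\epsilon$,
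\begin{equation}
(1-\beta)\ln\frac1\epsilon-H_2(\beta)\;\leq\;\eta\,C\,N^\star(\epsilon,\beta)\;\leq\;(1-\beta)\left[\ln\frac1\epsilon+\ln\Lambda_\mathrm{max}\right].\label{eq:main}
\end{equation}
The test above, run at $x^\star$, satisfies the upper bound with $\beta=0$. A quantum strategy as in Result~\ref{res:reduction}(b), with the same error requirements and $\epsilon+\beta+2\zeta<1$, obeys
\begin{equation}
\eta\,C\,(\bar N+MK)\geq(1-\beta-\zeta)\ln\frac{1}{\epsilon+\zeta}-H_2(\beta+\zeta).\label{eq:quantum}
\end{equation}
\end{result}

The proof is in Appendix~\ref{app:test}. In practice one also abandons the burst when the product falls below $\beta$. The miss probability is then at most $\beta$, and the upper bound holds without its factor $1-\beta$.

The next result, proved in Appendix~\ref{app:rate}, evaluates the rate when nothing is known about the diffuse strength.

\begin{result}\label{res:rate}
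Let $d_\mathrm{max}=\infty$.

(a) Weak pulses. We have $\mathcal{D}(x)\leq4x^2$. If every pulse is restricted to $x\leq x_0$, the lower bound in Eq.~\ref{eq:main} holds with $4x_0$ in place of $C$. The total energy thus diverges as $x_0\to0$.

(b) Clear scene. For a steady reflector with $d=n_\mathrm{B}=0$, we have $0.1059<C<0.1064$ and $2<x^\star<3$. For $d=0$ and any $n_\mathrm{B}\leq1.125\times10^{-4}$,
\begin{equation}
9.39\ln\frac1\epsilon\;\leq\;\eta N^\star(\epsilon,0)\;\leq\;9.45\ln\frac1\epsilon+7.13.\label{eq:clear}
\end{equation}
The test with $x=3$ and $\Lambda(k)=e^{-3}4^{k+1}/k!$ satisfies this upper bound.

(c) Strong diffuse backscatter. For a steady reflector with $n_\mathrm{B}=0$ and specular fraction $p=\eta/(\eta+d)\to0$, we have $C/p^3\to1/32$. The optimal total mean count $m$ tends to one photon per pulse.
\end{result}

Since $\eta\propto R^4$, the coefficient of $\ln(1/\epsilon)$ in $N^\star$ scales as $R^{-4}$ in a clear scene. Once the diffuse return dominates the gate it becomes $32d^3/\eta^4\propto R^{-16}$.

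\subsection{Comparison with the SSMD criterion}
The task of Ref.~\cite{Murchie25} is to distinguish a steady reflector from the background alone, with one pulse and no diffuse backscatter. The SSMD of a measured quantity is the difference of its two means divided by the square root of the sum of its two variances.

\begin{result}\label{res:ssmd}
For $n_\mathrm{B}\leq1.125\times10^{-4}$ and unknown return phase, the least mean photon number $N$ at which a single-pulse laser strategy reaches $\mathrm{SSMD}=2$ satisfies $\ln5\leq\eta N\leq1.611$. An on--off detector after the sorter achieves the upper bound.
\end{result}

The proof is in Appendix~\ref{app:ssmd}. Since $\ln5=1.6094$, the two bounds differ by about $0.1\%$.

We now bound the requirement of Ref.~\cite{Murchie25} from its equations. Its signal count is Poissonian with mean $\bar n_\mathrm{S}\leq0.49\,\eta_0N$, and its noise count has mean $\bar n_\mathrm{B}\geq0.49\vert\delta\alpha_c\vert^2$. An SSMD of 2 forces $\bar n_\mathrm{S}-\bar n_\mathrm{B}\geq2\sqrt{\bar n_\mathrm{S}}$, and hence $\bar n_\mathrm{S}\geq4+\bar n_\mathrm{B}$. That design therefore needs
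\begin{equation}
N\geq\frac{4/0.49+\vert\delta\alpha_c\vert^2}{\eta_0},
\end{equation}
even if its sorter is made perfectly selective.

Table~\ref{tab:compare} compares the designs at equal conversion efficiency. For the same task, the signal strength falls by a factor of at least $2.4\times10^4\,(1+0.12\vert\delta\alpha_c\vert^2)$. A factor of 9800 in this is the elementary spatial mode matching of Eq.~\ref{eq:spatial}. The remainder comes from the detector and the choice of TM.

\begin{table}[ht]
\caption{Transmitted photon number for a steady reflector in a clear scene, with $\kappa=0.49$ and the parameters of Sect.~\ref{sect:spatial}. At the break-even radius this number equals $\vert\alpha_c\vert^2$.}
\label{tab:compare}
\begin{center}
\begin{tabular}{llcc}
\hline
Design & Task & Photon number & Break-even radius\\
\hline
Ref.~\cite{Murchie25} & $\mathrm{SSMD}=2$ & $\geq(80000+9800\vert\delta\alpha_c\vert^2)/\eta$ & $\geq15$~mm\\
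Result~\ref{res:ssmd} & $\mathrm{SSMD}=2$ & $3.29/\eta$ & $1.2$~mm\\
Result~\ref{res:rate}(b) & certification, $\epsilon=10^{-3}$ & $\leq148/\eta$ & $3.1$~mm\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Calibration with conventional LIDAR}
\label{sect:calib}
An instrument will not know the reflector's strength or range in advance, and its sorter will leak. We address these points for a steady reflector with $d_\mathrm{max}=\infty$ and known $n_\mathrm{B}>0$. Details are in Appendix~\ref{app:practical}.

\emph{Unknown strength.} The false-alarm guarantee holds whichever values of $\eta$ and $d$ are used to design the test. The counts determine the true values through $m=\mathbb{E}k$ and $x^2=2m^2-\mathbb{E}[k(k-1)]$, the counting form of the Rician moment estimator \cite{Greenstein99}. A pilot burst, of length independent of $\epsilon$, then brings the rate arbitrarily close to $C$ with probability arbitrarily close to one. The same estimates give the specular fraction of the gate, which can be passed to a cloud phase algorithm.

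\emph{Unknown range cell.} For flat $f$ the modes $S^jf$ are orthonormal, and mode $j$ sees only $h_j$. A multi-output sorter can test all cells with one burst. Replacing $\epsilon$ by $\epsilon/K$ controls the overall false-alarm probability and adds $\ln K$ inside the bracket of Eq.~\ref{eq:main}.

\emph{Leakage.} Let the sorter have Schmidt coefficients $\lambda_n$, with $\lambda_s$ for the selected TM, and let $\rho=\sum_{n\neq s}\lambda_n^2/\lambda_s^2<1$. Suppose that the whole scene is diffuse and no Schmidt mode is brighter than the selected one. Replacing $\Lambda$ by $(1-\rho)\Lambda$ then preserves the false-alarm guarantee. The coefficients of Ref.~\cite{Murchie25} give $\rho=0.0216$. The correction is $0.022$ nats per pulse, against $\mathcal{D}(3)=0.318$ in a clear scene.

\section{Discussion}
\label{sect:discussion}
We have determined, up to an additive constant, the signal strength needed to certify specular reflection in a range gate. The result supports the choice of QPMS in Ref.~\cite{Murchie25}, because one sorted mode contains all the available information about the gate. It also changes how the instrument should be operated. The pulse should have a flat spectrum, the detector should resolve photon number, and the energy should be divided into a burst. In a clear scene, about 24 pulses that each return three photons certify the reflector at $\epsilon=10^{-3}$.

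The speckle must renew between pulses while the reflector stays in the gate. The test recognises a steady scatterer, so a frozen speckle or a single dominant particle of another kind would also pass. The matched receiver mode sees a spot about a metre across, which a moving platform must track during the burst. The break-even radii remain large for ice plates, although $\eta\propto\theta_\mathrm{div}^{-2}$ shows that a narrower beam would reduce them.

The bound on entangled probes is tight only while $\zeta\ll\epsilon$. We have not treated polarisation, reflectors that violate Eq.~\ref{eq:sub}, or the joint detection of many reflectors at delays between cells. The last of these is the next step towards a limit for a whole cloud.

\appendix

\section{Reduction to one sorted mode}
\label{app:reduction}
\emph{Laser strategies.} For flat $f$ we have $f^\dagger S^jf=\delta_{j0}$. The matched TM therefore holds a thermal state of mean $n_\mathrm{B}$ displaced by $\sqrt Nh_0$. The distribution of $h_0$ is circularly symmetric, so the averaged state $\hat\rho_N$ is diagonal in photon number. Preparing $\vert k\rangle$ after counting $k$ photons recreates $\hat\rho_N$.

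Suppose that a strategy asks for the pulse $\vert\sqrt Nf'\rangle$. We send the flat pulse of energy $N$ instead and obtain a count $k$. We prepare $\vert k\rangle$ in the TM $f'$ and thermal states of mean $n_\mathrm{B}$ in the $K-1$ orthogonal TMs. We then displace the field by $\sqrt N\sum_{j\neq0}h_jS^jf'$, drawing these $h_j$ from their own distribution.

Averaged over $k$, the result is white thermal noise displaced by $\sqrt N\,\mathsf{T}f'$, which is the true return. The gate variables are fresh on each pulse, so this also holds conditionally on the past. Induction over the pulses proves Result~\ref{res:reduction}(a).

\emph{Quantum strategies.} Insert a heterodyne measurement on the $K$ outgoing modes, and transmit the coherent state $\vert\gamma\rangle$ of its outcome. This is a laser strategy. Heterodyning raises the mean photon number by one per mode, so the total is at most $\bar N+MK$.

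Fix $\mathsf{T}$, with squared singular values $t_\nu<1$. In the singular bases, each original channel is a beamsplitter of transmissivity $t_\nu$ with a thermal environment of mean $n=n_\mathrm{B}/(1-t_\nu)$. Heterodyning and re-preparing adds one photon of Gaussian noise at the input. The new channel is thus the same beamsplitter with environment mean $n'=(n_\mathrm{B}+t_\nu)/(1-t_\nu)$. For every $k$,
\begin{equation}
Q_{n'}(k)\geq\frac{1+n}{1+n'}\,Q_n(k)\geq(1-t_\nu)\,Q_n(k).
\end{equation}
The two environments are within trace distance $t_\nu$. For any input, including an entangled one, the two outputs are therefore within trace distance $\sum_\nu t_\nu=K\sum_j\vert h_j\vert^2$. If some $t_\nu\geq1$, where the Gaussian model ceases to be passive, this bound holds trivially for any choice of channel. Averaging over $\mathsf{T}$ and replacing the $M$ channel uses one at a time gives the error $\zeta$. This proves Result~\ref{res:reduction}(b).

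\section{Sequential test and lower bound}
\label{app:test}
\emph{Boundedness.} Since $\mu>b$ and $w$ is bounded, $G(-1/\mu)$ is finite. Hence $\Lambda(k)=(1+\mu)(1+1/\mu)^kP_x(k)$ tends to zero as $k\to\infty$. It is bounded and not constant, so $\mathcal{D}(x)>0$. Appendix~\ref{app:rate} shows that $C$ is attained.

\emph{False alarms.} Given the past and $d_i$, a diffuse gate produces the distribution $Q_\theta$ with $\theta=n_\mathrm{B}+d_iN$. Put $u=(\mu-\theta)/[\mu(1+\theta)]$, so that $1+\mu u=(1+\mu)/(1+\theta)>0$. By the definition of $\mu$, either $\mu=m$, or $\theta\leq\mu$ and $u\geq0$. In both cases $1+bu$ and $1+mu$ are positive. We may therefore apply Eq.~\ref{eq:sub} with $s=xu/(1+bu)$, which gives $G(u)\leq1/(1+mu)$. Hence
\begin{equation}
\sum_kQ_\theta(k)\Lambda(k)=(1+\mu u)\,G(u)\leq\frac{1+\mu u}{1+mu}\leq1.\label{eq:evar}
\end{equation}
When $\mu=m$ this holds for every $\theta\geq0$. The running product is thus a non-negative supermartingale for every diffuse gate, however $d_i$ varies. By Ville's maximal inequality, it reaches $1/\epsilon$ with probability at most $\epsilon$.

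\emph{Upper bound.} With the reflector present, the terms $\ln\Lambda(k_i)$ are independent and identically distributed with mean $\mathcal{D}(x^\star)$. Let $\tau$ be the number of pulses used. Up to and including pulse $\tau$, their sum never exceeds $\ln(1/\epsilon)+\ln\Lambda_\mathrm{max}$. Wald's identity \cite{Wald47} for $\min(\tau,n)$, followed by $n\to\infty$, gives
\begin{equation}
\mathcal{D}(x^\star)\,\mathbb{E}\tau\leq\ln(1/\epsilon)+\ln\Lambda_\mathrm{max}.\label{eq:wald}
\end{equation}
The test therefore declares the reflector with probability one, and transmits $x^\star\mathbb{E}\tau/\eta$ photons on average. This is the upper bound for $\beta=0$. Skipping the test with probability $\beta$ gives the general case.

With the reflector present, the reciprocal of the product is a martingale of mean one. By Ville's inequality, a lower threshold $\beta$ is crossed with probability at most $\beta$, as claimed after Result~\ref{res:main}.

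\emph{Lower bound.} Compare the reflector with the diffuse gate of constant strength $\min(\eta+d,d_\mathrm{max})$, keeping the other cells the same. By Result~\ref{res:reduction}(a) we may assume that the strategy observes counts. On pulse $i$ these have distribution $P_{x_i}$ or $Q_{\mu(x_i)}$. The rules that choose $x_i=\eta N_i$ and the decision are the same in both scenes. By the chain rule, the relative entropy of the two records up to pulse $n$ is
\begin{equation}
\mathbb{E}\sum_{i\leq\min(\tau,n)}\mathcal{D}(x_i)\leq\eta\,C\;\mathbb{E}\sum_{i\leq\tau}N_i,\label{eq:chain}
\end{equation}
with expectations taken when the reflector is present.

By data processing, this bounds the binary relative entropy of the event that a declaration has been made by pulse $n$. As $n\to\infty$, the probabilities of that event tend to at least $1-\beta$ in the first scene and at most $\epsilon$ in the second. By lower semicontinuity, the right-hand side of Eq.~\ref{eq:chain} is at least
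\begin{equation}
(1-\beta)\ln\frac{1-\beta}{\epsilon}+\beta\ln\frac{\beta}{1-\epsilon}\geq(1-\beta)\ln\frac1\epsilon-H_2(\beta).
\end{equation}
This proves Eq.~\ref{eq:main}. The argument uses only two scenes, and $\eta_\mathrm{tot}$ is no larger in the diffuse one. Applying Result~\ref{res:reduction}(b) to both gives Eq.~\ref{eq:quantum}.

\section{Photon-number statistics and the optimal pulse}
\label{app:rate}
\emph{Expansion about thermal light.} Put $v=xu/(1+mu)$ and $\ell_n=\mathbb{E}L_n(w)$, where $L_n$ is the Laguerre polynomial. The Laguerre generating function turns Eq.~\ref{eq:pgf}, for $0\leq u\leq1$, into
\begin{equation}
G(u)=\frac{\mathbb{E}\,e^{-wv/(1-v)}}{(1+mu)(1-v)}=\sum_{n\geq0}\ell_n\frac{(xu)^n}{(1+mu)^{n+1}}.\label{eq:laguerre}
\end{equation}
Here $\ell_0=1$ and $\ell_1=0$. The standard bound $\vert L_n(w)\vert\leq e^{w/2}$ and Eq.~\ref{eq:sub} at $s=-1/2$ give $\vert\ell_n\vert\leq2$.

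Summing a geometric series shows that, for small $y$ and $y'$,
\begin{equation}
\sum_k\frac{Q_{m+y}(k)\,Q_{m+y'}(k)}{Q_m(k)}=\left[1-\frac{yy'}{m(1+m)}\right]^{-1}.
\end{equation}
The Meixner polynomials $e_n=(\partial_m^nQ_m)/(n!\,Q_m)$ are therefore orthogonal under $Q_m$, with squared norms $[m(1+m)]^{-n}$. The generating function of $Q_me_n$ is $(-u)^n/(1+mu)^{n+1}$. Comparison with Eq.~\ref{eq:laguerre} gives
\begin{equation}
\frac{P_x}{Q_m}=1+\sum_{n\geq2}\ell_n(-x)^ne_n,\qquad\chi^2:=\sum_k\frac{(P_x-Q_m)^2}{Q_m}=\sum_{n\geq2}\ell_n^2\,t^n,\qquad t=\frac{x^2}{m(1+m)}.\label{eq:chi}
\end{equation}
The first series converges in $L^2(Q_m)$ because $t\leq x/(1+x)<1$. Consequently
\begin{equation}
D(P_x\Vert Q_m)\leq\chi^2\leq\frac{4t^2}{1-t}\leq4x^2.\label{eq:weak}
\end{equation}
Using this in Eq.~\ref{eq:chain} proves Result~\ref{res:rate}(a).

\emph{Attainment.} We have $\mathcal{D}(x)=D(P_x\Vert Q_m)+D(Q_m\Vert Q_\mu)$. The last term is at most $(m-\mu)^2/[\mu(1+\mu)]$, which is zero if $d_\mathrm{max}\geq\eta+d$ and is $O(x^2)$ if $n_\mathrm{B}>0$. For large $x$, Eq.~\ref{eq:rate} gives $\mathcal{D}\leq\ln(1+\mu)+m/\mu=O(\ln x)$. Thus $\mathcal{D}(x)/x$ vanishes at both ends. It is continuous, because entropy is continuous on count distributions of bounded mean. It therefore attains its supremum.

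\emph{Clear scene.} For $w=1$ and $b=0$ the count is Poissonian, and
\begin{equation}
\mathcal{D}(x)=(1+x)\ln(1+x)-x-\mathbb{E}\ln k!,\qquad\mathcal{D}'(x)=\ln(1+x)-\mathbb{E}\ln(k+1).\label{eq:poisson}
\end{equation}
A further derivative gives
\begin{equation}
(1+x)e^x\,\mathcal{D}''(x)=1-\ln2+\sum_{k\geq1}\frac{x^k}{k!}\left[1-\ln\frac{k+2}{k+1}-k\ln\frac{k+1}{k}\right].
\end{equation}
Since $\ln(1+1/k)>2/(2k+1)$, each bracket is less than $1/(2k+1)-2/(2k+3)<0$. Hence $\mathcal{D}$ is first convex and then concave. As $\mathcal{D}(0)=0$, the ratio $\mathcal{D}(x)/x$ rises to a single maximum, which lies in the concave part.

Summing the series in Eq.~\ref{eq:poisson} gives $\mathcal{D}(2)=0.20466$, $\mathcal{D}(3)=0.31787$ and $\mathcal{D}'(3)=0.10525$ to five decimals. Both $\mathcal{D}(2)/2$ and $\mathcal{D}'(3)$ are below $\mathcal{D}(3)/3$, so $2<x^\star<3$. The tangent at $x=3$ lies above $\mathcal{D}(x^\star)$, which yields
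\begin{equation}
0.1059<\frac{\mathcal{D}(3)}{3}\leq C\leq\mathcal{D}'(3)+\frac{\mathcal{D}(3)-3\mathcal{D}'(3)}{2}<0.1064.
\end{equation}

Adding background is the same operation in both scenes, so it cannot increase $C$. This proves the lower bound in Eq.~\ref{eq:clear}. For the upper bound we keep $x=3$ and $\Lambda(k)=e^{-3}4^{k+1}/k!$. This ratio obeys Eq.~\ref{eq:evar} for every $\theta$ and has $\ln\Lambda_\mathrm{max}<0.754$. Equation~\ref{eq:pgf} satisfies $\partial_bG=-u(G+u\,\partial_uG)$, so increasing $b$ acts on the count with birth rate $k+1$ and death rate $k$. By concavity of $g$,
\begin{equation}
\frac{d}{db}\,\mathbb{E}\ln\Lambda(k)=\ln4-\mathbb{E}\,g(k)\geq\ln4-g(3+b)\geq-1\qquad(b\leq0.4).
\end{equation}
The mean increment is therefore at least $0.3178-n_\mathrm{B}>0.3176$. Using it in Eq.~\ref{eq:wald} completes the proof of Result~\ref{res:rate}(b).

\emph{Strong diffuse backscatter.} Now $x=pm$, $t=p^2m/(1+m)$ and $\ell_2=L_2(1)=-1/2$. Thus
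\begin{equation}
\frac{\mathcal{D}(x)}{xp^3}=\frac{\mathcal{D}(x)}{t^2}\,\frac{m}{(1+m)^2}.\label{eq:strong}
\end{equation}
By Eq.~\ref{eq:weak} the first factor is at most $4/(1-p^2)$. The expression is therefore uniformly small for very small or very large $m$.

Let $p\to0$ while $m$ tends to a positive finite limit. By Eq.~\ref{eq:chi}, $(\Lambda-1)/t$ converges pointwise to a function of squared norm $1/4$, and $\chi^2/t^2\to1/4$. Write $\mathcal{D}=\sum_kQ_m\varphi(\Lambda)$ with $\varphi(\Lambda)=\Lambda\ln\Lambda-\Lambda+1$. We have $0\leq\varphi\leq(\Lambda-1)^2$, and $\varphi/(\Lambda-1)^2\to1/2$ as $\Lambda\to1$. The generalised dominated convergence theorem gives $\mathcal{D}/t^2\to1/8$. Equation~\ref{eq:strong} hence converges uniformly to $m/[8(1+m)^2]$, whose unique maximum is $1/32$ at $m=1$. This proves Result~\ref{res:rate}(c).

\section{Optimal SSMD}
\label{app:ssmd}
By Result~\ref{res:reduction}(a), any measured quantity is a randomised function of the pulse energy and the count. Averaging out the randomisation preserves both means and cannot increase either variance. We may thus take a function $O(N,k)$, where $N$ may be random.

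Let $P$ and $Q$ be the distributions of $(N,k)$ with and without the reflector. Let $\delta$ be the difference of the means of $O$, and $V$ the sum of its variances. Its variance under $(P+Q)/2$ is $V/2+\delta^2/4$. With $s=\sum2PQ/(P+Q)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\delta^2\leq\left(\frac V2+\frac{\delta^2}{4}\right)\sum\frac{2(P-Q)^2}{P+Q}=(2V+\delta^2)(1-s).
\end{equation}
Hence $\mathrm{SSMD}^2\leq2(1-s)/s$, and an SSMD of 2 requires $s\leq1/3$.

Write $b=n_\mathrm{B}$ and $y=e^{-x/(1+b)}$. The two probabilities of no count are $y/(1+b)$ and $1/(1+b)$. Keeping only $k=0$ in $s$, and using the convexity of $1/(1+e^z)$ for $z\geq0$, we find
\begin{equation}
\frac13\geq\frac{2}{(1+b)\left(1+e^{\mathbb{E}x/(1+b)}\right)},\qquad\text{so}\qquad\mathbb{E}x\geq(1+b)\ln\frac{5-b}{1+b}\geq\ln5.
\end{equation}
An on--off detector has $\mathrm{SSMD}^2=(1-y)^2/[y(1+b-y)+b]$. At $x=1.611$ this exceeds $4.003$ for $b\leq1.125\times10^{-4}$, which proves Result~\ref{res:ssmd}. The same $x$ suffices if the background is omitted from the signal state, as it is in Ref.~\cite{Murchie25}.

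\section{Unknown reflector and imperfect sorting}
\label{app:practical}
\emph{Pilot burst.} When $d_\mathrm{max}=\infty$, Eq.~\ref{eq:evar} holds for every $\theta$ and all design values. These values may therefore be taken from earlier counts. Equation~\ref{eq:pgf} gives $\mathbb{E}[k(k-1)]=2m^2-x^2$, so the pilot estimates of $\eta$ and $d$ are consistent by the law of large numbers.

For $n_\mathrm{B}>0$ we have $e^{-x}Q_b(k)\leq P_x(k)\leq1$. Hence $\vert\ln\Lambda(k)\vert$ is bounded by a constant times $1+k$, locally uniformly in the design values. The true mean of $\ln\Lambda$ is thus continuous in those values and in the pulse energy. By the bounds of Appendix~\ref{app:rate}, the designed pulse energies stay in a compact set as the estimates converge, and their limit points are optimal. The true evidence per specular photon therefore tends to $C$. Equation~\ref{eq:wald} applies with the true mean increment.

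\emph{Leakage.} Given its strengths, a diffuse scene returns zero-mean Gaussian light. Let $\Gamma$ be its coherence matrix in the Schmidt basis. The total count is a sum of independent thermal counts whose means are the eigenvalues of $(\lambda_n\Gamma_{nn'}\lambda_{n'})$. The largest eigenvalue $\theta$ is at least $\lambda_s^2\Gamma_{ss}$. The trace is at most $(1+\rho)\lambda_s^2\Gamma_{ss}$, so the other eigenvalues $\theta_j$ sum to at most $\rho\theta$.

Let $l$ be the count from those other eigenmodes. Using $Q_\theta(k)=(1+1/\theta)^lQ_\theta(k+l)$ and Eq.~\ref{eq:evar},
\begin{equation}
\mathbb{E}\,\Lambda(k+l)\leq\mathbb{E}\,(1+1/\theta)^l=\prod_j\frac{1}{1-\theta_j/\theta}\leq\frac{1}{1-\rho}.
\end{equation}
The product of the factors $(1-\rho)\Lambda$ is again a supermartingale, and the false-alarm bound follows as before.

\end{document}
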